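\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BL}{\mathbf{L}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
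\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\BSig}{\boldsymbol{\Sigma}}
\newcommand{\BDel}{\boldsymbol{\Delta}}
\newcommand{\BPsi}{\boldsymbol{\Psi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for the Mutual Information of Non-Centered Non-Separable MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Song, and Letaief showed that the mutual information (MI) of a large Gaussian multiple-input multiple-output (MIMO) channel with a line-of-sight component and a non-separable variance profile is asymptotically normal, with a variance given by a log-determinant. We give a short, self-contained proof of their theorem. The fading is generated by a Brownian motion, while the diagonal shift given by the deterministic equivalent is removed at constant speed. It\^o's formula then writes the MI as the sum of its deterministic approximation, a martingale, and a remainder. A single second-moment estimate controls both the remainder and the quadratic variation of the martingale. No theorem of random matrix theory is used. The proof allows zeros in the variance profile, and it shows that the MI can be centered at its closed-form approximation.
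\end{abstract}

\section{Introduction}
The outage probability of a slowly fading multiple-input multiple-output (MIMO) link is the distribution function of its mutual information (MI). For large arrays, this function is usually approximated through a central limit theorem (CLT), whose mean and variance depend on the channel model. The Weichselberger model~\cite{weich} and the Fourier model of holographic MIMO~\cite{pizzo} both lead to matrices with independent Gaussian entries whose variances do not factor into a transmit part and a receive part. With a line-of-sight (LoS) path, these entries also have non-zero means.

The CLT for such non-centered non-separable channels is due to Zhang, Song, and Letaief~\cite[Theorem 1]{zsl}. Its variance formula is compact, but its proof is a long computation. This paper gives a proof in which the formula comes from the matrix differential equation $\BPsi'=\BPsi^2$.

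\subsection{Existing Works}
Table~\ref{tab} lists the closest CLTs and their methods.

\begin{table}[ht]
\caption{Proofs of the CLT for the MI.}
\label{tab}
\centering
\begin{tabular}{|c|c|c|}
\hline
Channel & Reference & Method\\
\hline
Centered, separable & \cite{hklnp} & Integration by parts, Poincar\'e--Nash inequality\\
\hline
Non-centered, separable & \cite{hkns} & Column-wise martingale\\
\hline
Centered, non-separable & \cite{hln08} & Column-wise martingale\\
\hline
Non-centered, non-separable & \cite{zsl} & Column-wise martingale\\
\hline
Non-centered, non-separable & This work & It\^o's formula, Gr\"onwall's inequality\\
\hline
\end{tabular}
\end{table}

\textbf{First-order analysis:} Hachem \textit{et al.}~\cite{hln07} found the deterministic equivalent of the normalized MI for the present model. For separable Rician channels, Dumont \textit{et al.}~\cite{dumont} approximated the unnormalized mean with error $\BO(M^{-1})$, where $M$ is the number of transmit antennas. Zhuang \textit{et al.}~\cite{zhuang} recently treated the mean for centered channels with a general covariance.

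\textbf{Second-order analysis:} The proof in~\cite{zsl} extends those of~\cite{hln08,hkns}, and it is the only earlier proof of the theorem known to us. Erd\H{o}s and Lee~\cite{el} proved a CLT for Hermitian matrices with a mean and correlated entries, using cumulant expansions and multi-resolvent local laws. Their theorem concerns mesoscopic statistics and does not cover the MI.

\textbf{Dynamical methods:} Cabanal-Duvillard~\cite{cd} and Guionnet~\cite{guionnet} proved CLTs for Gaussian matrices by stochastic calculus. Moving the spectral parameter so as to cancel the drift of the resolvent is the method of characteristics; see von Soosten and Warzel~\cite{vsw}, and~\cite{ehr} for matrices with a mean. The closest work in method is that of Dubova and Yang~\cite[Section 3]{dy} on delocalization for band matrices. They observed that, along a characteristic, the squared moduli of the resolvent entries obey an approximate Riccati equation. Our equations~\eqref{dG} and~\eqref{dF} are the non-centered, rectangular versions of theirs.

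\subsection{Challenges}
The main difficulty is to identify the variance. In~\cite{zsl}, the columns of the channel are revealed one at a time. Each conditional variance then involves the product of a resolvent and its conditional expectation. For the $j$-th column, these products are determined by $2j$ approximate linear equations, and the LoS component creates many cross terms in their derivation. The $M$ systems must then be solved and their solutions summed.

\subsection{Contribution}
\begin{itemize}
\item We prove~\cite[Theorem 1]{zsl} in full from the exact decomposition~\eqref{decomp} and one estimate, Lemma~\ref{lem_key}. The LoS component enters the dynamics only through the initial condition, so it produces no additional error terms.
\item The same argument gives two by-products. The variance profile needs a lower bound only on its overall average. Also, the mean of the MI is within $\BO(M^{-1/2})$ of its closed-form approximation, which makes the outage approximation of~\cite[Proposition 1]{zsl} a limit theorem.
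\end{itemize}

\subsection{Paper Organization}
The model is described in Section~\ref{sec_model}. The CLT is stated in Section~\ref{sec_main} and proved in Section~\ref{sec_proof}, and closing remarks follow in Section~\ref{sec_con}. The appendices contain a determinant identity and the textbook facts that we use.

\textit{Notations:} We write $U_{ab}$ or $[\BU]_{ab}$ for the entries of a matrix $\BU$, and $\|\BU\|$ and $\|\BU\|_F$ for its spectral and Frobenius norms. The operator $\diag$ turns a vector into a diagonal matrix and a square matrix into the vector of its diagonal entries. The standard basis vectors are $\Be_a$, and $\one$ is the all-ones vector. The entrywise product and square root are $\odot$ and $(\cdot)^{\circ\frac12}$. We put $\jmath=\sqrt{-1}$ and $\|\xi\|_{L^2}=(\E|\xi|^2)^{1/2}$. The quadratic variation of a martingale $\CM$ is $\langle\CM\rangle$, and $\Phi$ is the standard normal distribution function.

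\section{System Model and Problem Formulation}
\label{sec_model}
\subsection{Non-Separable Correlation}
After deterministic changes of basis and scaling, the Rician Weichselberger and holographic channels both take the form~\cite[Section II]{zsl}
\begin{equation}
\BH=\BA+\BSig^{\circ\frac12}\odot\BX\in\mathbb{C}^{N\times M}.
\end{equation}
The LoS component $\BA=[\Ba_1,\dots,\Ba_M]$ and the variance profile $\BSig=(\sigma_{ij}^2)$ are deterministic, and $\BSig$ need not have rank one. The entries of $\BX$ are independent circular Gaussian variables with law $\mathcal{CN}(0,1/M)$. This is the setting of~\cite{zsl}; see its Lemma 4. For other entry distributions, the variance generally has an additional fourth-cumulant term~\cite{hln08}.

\subsection{Problem Formulation}
For a white Gaussian input and a fixed noise level $\zeta>0$, the MI is
\begin{equation}
C_M(\zeta)=\log\det(\BI_N+\zeta^{-1}\BH\BH^H).
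\end{equation}
We study its distribution as $M\to\infty$, with $N$, $\BA$, and $\BSig$ depending on $M$.

\section{Main Results}
\label{sec_main}
We make three assumptions, in which $\sigma_{\max}$ and $a_{\max}$ do not depend on $M$.

\textbf{A.1}: $0<\inf_M N/M\le\sup_M N/M<\infty$.

\textbf{A.2}: $0\le\sigma_{ij}^2\le\sigma_{\max}^2$ and $\inf_M M^{-2}\sum_{i,j}\sigma_{ij}^2>0$.

\textbf{A.3}: $\|\BA\|\le a_{\max}$.

Assumptions \textbf{A.1} and \textbf{A.3} are those of~\cite{zsl}. Assumption \textbf{A.2} is weaker than its counterpart there, which asks for positive entries and for lower bounds on all row and column averages.

\subsection{First-order Analysis}
Let $\BD_j=\diag(\sigma_{1j}^2,\dots,\sigma_{Nj}^2)$ and $\widetilde\BD_i=\diag(\sigma_{i1}^2,\dots,\sigma_{iM}^2)$. The deterministic equivalent of~\cite{hln07} is defined by the system
\begin{equation}
\label{system}
\delta_j=\frac{\Tr\BD_j\BT}{M}\quad(1\le j\le M),\qquad
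\widetilde\delta_i=\frac{\Tr\widetilde\BD_i\widetilde\BT}{M}\quad(1\le i\le N),
\end{equation}
where $\BDel=\diag(\delta_1,\dots,\delta_M)$, $\widetilde\BDel=\diag(\widetilde\delta_1,\dots,\widetilde\delta_N)$, and
\begin{equation}
\begin{aligned}
\BT&=\big(\zeta(\BI_N+\widetilde\BDel)+\BA(\BI_M+\BDel)^{-1}\BA^H\big)^{-1},\\
\widetilde\BT&=\big(\zeta(\BI_M+\BDel)+\BA^H(\BI_N+\widetilde\BDel)^{-1}\BA\big)^{-1}.
\end{aligned}
\end{equation}
On the non-negative orthant, the right-hand sides of~\eqref{system} are continuous, non-negative, and bounded. Brouwer's theorem therefore gives a non-negative solution. Our proof applies to any such solution, and in particular to the one used in~\cite{hln07,zsl}. The corresponding approximation of the MI is
\begin{equation}
\label{mean}
\overline C_M(\zeta)=-\log\det(\zeta\BT)+\log\det(\BI_M+\BDel)-\frac{\zeta}{M}\sum_{i,j}\sigma_{ij}^2T_{ii}\widetilde T_{jj}.
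\end{equation}

\subsection{Second-order Analysis}
\subsubsection{Notations}
Following~\cite{zsl}, define four $M\times M$ matrices by
\begin{equation}
\label{blocks}
\begin{aligned}
\Pi_{jk}&=\frac{\Ba_k^H\BT\BD_j\BT\Ba_k}{M(1+\delta_k)^2},&
\Gamma_{jk}&=\frac{\Tr\BD_j\BT\BD_k\BT}{M^2},\\
\Xi_{jk}&=\frac{|\Ba_j^H\BT\Ba_k|^2\,\mathbbm{1}_{j\ne k}}{(1+\delta_j)^2(1+\delta_k)^2},\qquad&
\widetilde\Lambda_{jk}&=\zeta^2\widetilde T_{jj}^2\,\mathbbm{1}_{j=k},
\end{aligned}
\end{equation}
and put
\begin{equation}
\BB_M=\begin{bmatrix}\boldsymbol\Pi&\boldsymbol\Gamma\\ \boldsymbol\Xi+\widetilde{\boldsymbol\Lambda}&\boldsymbol\Pi^T\end{bmatrix}\in\mathbb{R}^{2M\times2M}.
\end{equation}

\subsubsection{Asymptotic Distribution of the MI}
The convergence~\eqref{clt} below is~\cite[Theorem 1]{zsl}.\footnote{The identity matrix in the variance is printed there as $\BI_M$. It is $\BI_{2M}$, as in~\cite[Lemma 3]{zsl}.}

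\begin{theorem}
\label{thm}
Under \textbf{A.1}--\textbf{A.3}, the quantity $V_M(\zeta)=-\log\det(\BI_{2M}-\BB_M)$ is well defined and bounded away from $0$ and $\infty$, and
\begin{equation}
\label{clt}
\frac{C_M(\zeta)-\E C_M(\zeta)}{\sqrt{V_M(\zeta)}}\xrightarrow[M\to\infty]{\mathcal D}\mathcal N(0,1).
\end{equation}
Moreover, $\E C_M(\zeta)=\overline C_M(\zeta)+\BO(M^{-1/2})$.
\end{theorem}
\begin{proof}
See Section~\ref{sec_proof}.
\end{proof}

\begin{proposition}[Outage probability]
Under \textbf{A.1}--\textbf{A.3},
\begin{equation}
\sup_{R\in\mathbb R}\bigg|\mathbb P\big(C_M(\zeta)\le R\big)-\Phi\bigg(\frac{R-\overline C_M(\zeta)}{\sqrt{V_M(\zeta)}}\bigg)\bigg|\xrightarrow{M\to\infty}0.
\end{equation}
\end{proposition}
\begin{proof}
By Theorem~\ref{thm}, \eqref{clt} also holds with $\overline C_M$ in place of $\E C_M$. Distribution functions that converge to a continuous distribution function do so uniformly.
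\end{proof}

\subsubsection{Comparison with Existing Works}
The proof in~\cite{zsl} has four parts, which we replace as follows.

\textbf{1. Gaussianity.} The Lyapunov condition and the Taylor expansion of the martingale differences are not needed, because our martingale is continuous and has bounded quadratic variation.

\textbf{2. Resolvent approximations.} The approximations of traces and bilinear forms in~\cite[Lemma 5]{zsl}, for which that paper refers to earlier methods, are replaced by Lemma~\ref{lem_key}. We prove it in a few lines.

\textbf{3. Products of two resolvents.} The two groups of equations in~\cite[Appendices B-A and B-B]{zsl} are replaced by one application of the product rule, \eqref{dF}.

\textbf{4. The log-determinant.} Cramer's rule and the determinant expansions in~\cite[Appendix B-C]{zsl} are replaced by the integral~\eqref{Vint} and the factorization~\eqref{factor}.

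\section{Proof of Theorem~\ref{thm}}
\label{sec_proof}
Gaussianity will come from the following standard fact.

\begin{lemma}
\label{lem_mart}
Let $\CM$ be a real continuous martingale on $[0,1]$ with $\CM(0)=0$ and $\langle\CM\rangle(1)\le K$ for a constant $K$. For all $V\ge0$ and $\theta\in\mathbb R$,
\begin{equation}
\big|\E e^{\jmath\theta\CM(1)}-e^{-\theta^2V/2}\big|\le\frac{\theta^2}{2}e^{\theta^2K/2}\,\E\big|\langle\CM\rangle(1)-V\big|.
\end{equation}
\end{lemma}
\begin{proof}
By It\^o's formula, $\exp(\jmath\theta\CM+\theta^2\langle\CM\rangle/2)$ is a local martingale. It is bounded, so its mean is $1$. The difference on the left thus equals $\E[e^{\jmath\theta\CM(1)}(1-e^{y})]$, where $y=\theta^2(\langle\CM\rangle(1)-V)/2\le\theta^2K/2$. Finally, $|1-e^y|\le|y|e^{\theta^2K/2}$.
\end{proof}

We will write $C_M-\overline C_M$ as such a martingale plus a remainder. We then bound the remainder (Step 1), show that the quadratic variation is close to $V_M$ (Step 2), and bound $V_M$ from below (Step 3).

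\textit{Normalization.} Replacing $(\BA,\BSig,\zeta)$ by $(\BA/\sqrt\zeta,\BSig/\zeta,1)$ multiplies $\BT$ and $\widetilde\BT$ by $\zeta$ and leaves $\delta_j$, $\widetilde\delta_i$, $C_M$, $\overline C_M$, and $\BB_M$ unchanged. So we take $\zeta=1$. Put
\begin{equation}
n=N+M,\qquad \kappa=\frac{\sigma_{\max}^2}{M},\qquad K=\sup_M n\kappa<\infty,\qquad
\BS=\frac1M\begin{bmatrix}\zero&\BSig\\ \BSig^T&\zero\end{bmatrix}.
\end{equation}
The entries of $\BS$ lie in $[0,\kappa]$. Hence $\BS^{(a)}=\diag(S_{a1},\dots,S_{an})$ satisfies $\|\BS^{(a)}\|\le\kappa$ and $\|\BS^{(a)}\|_F\le\sqrt n\,\kappa$.

\textit{The interpolation.} Let $\BY(t)$, $0\le t\le1$, be an $N\times M$ matrix of independent circular complex Brownian motions with $\E|Y_{ij}(t)|^2=t\sigma_{ij}^2/M$. We may take $\BH=\BA+\BY(1)$. With $\Bv=(\widetilde\delta_1,\dots,\widetilde\delta_N,\delta_1,\dots,\delta_M)^T$, define
\begin{equation}
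\BW(t)=\begin{bmatrix}\zero&\BY(t)\\-\BY(t)^H&\zero\end{bmatrix},\qquad
\BL(t)=\begin{bmatrix}\BI_N&\BA\\-\BA^H&\BI_M\end{bmatrix}+(1-t)\diag(\Bv)+\BW(t).
\end{equation}
The Hermitian part of $\BL(t)$ is $\BI_n+(1-t)\diag(\Bv)\succeq\BI_n$. Therefore $\BG(t)=\BL(t)^{-1}$ exists and
\begin{equation}
\label{norm}
\|\BG(t)\|\le1.
\end{equation}
By the block formulas in Appendix~\ref{app_facts}, $\det\BL(t)$ is positive, $\Bg(t)=\diag(\BG(t))$ is real, $\log\det\BL(1)=C_M$, and
\begin{equation}
\label{G0}
\BG(0)=\begin{bmatrix}\BT&-\BT\BA(\BI_M+\BDel)^{-1}\\(\BI_M+\BDel)^{-1}\BA^H\BT&\widetilde\BT\end{bmatrix},\qquad
\det\BL(0)=\frac{\det(\BI_M+\BDel)}{\det\BT}.
\end{equation}
Thus~\eqref{system} and~\eqref{mean} read
\begin{equation}
\label{fixed}
\Bv=\BS\Bg(0),\qquad \overline C_M=\log\det\BL(0)-\tfrac12\Bg(0)^T\BS\Bg(0).
\end{equation}
In particular, $0\le v_a\le K$. We will follow the processes
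\begin{equation}
\Br(t)=\Bg(t)-\Bg(0),\qquad \Bu(t)=\BS\Br(t),\qquad \BZ(t)=\big(|G_{ab}(t)|^2\big)_{a,b},\qquad \BF(t)=\BS\BZ(t),
\end{equation}
and often omit $t$. By~\eqref{norm},
\begin{equation}
\label{Fbound}
0\le F_{ab}=[\BG^H\BS^{(a)}\BG]_{bb}\le\kappa.
\end{equation}

\textit{The decomposition.} We have $\overline{W}_{ab}=-W_{ba}$ and $\dd W_{ab}\,\dd\overline{W}_{pq}=S_{ab}\mathbbm{1}_{(a,b)=(p,q)}\,\dd t$. For any $n\times n$ matrix $\BU$, it follows that
\begin{equation}
\label{rules}
\dd\BW\,\BU\,\dd\BW=-\diag\big(\BS\diag(\BU)\big)\,\dd t,\qquad
|\Tr(\BU\,\dd\BW)|^2=\sum_{a,b}S_{ab}|U_{ba}|^2\,\dd t\le\kappa\|\BU\|_F^2\,\dd t.
\end{equation}
Both $\BG$ and $\log\det\BL$ are smooth functions of $(t,\BY)$, and $\dd\BL=\dd\BW-\diag(\BS\Bg(0))\,\dd t$. It\^o's formula gives
\begin{align}
\dd\BG&=-\BG\,\dd\BL\,\BG+\BG\,\dd\BW\,\BG\,\dd\BW\,\BG
=-\BG\,\dd\BW\,\BG-\BG\diag(\Bu)\BG\,\dd t,\label{dG}\\
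\dd\log\det\BL&=\Tr(\BG\,\dd\BL)-\tfrac12\Tr(\BG\,\dd\BW\,\BG\,\dd\BW)
=\Tr(\BG\,\dd\BW)+\big(\tfrac12\Bg^T\BS\Bg-\Bg^T\BS\Bg(0)\big)\dd t.\label{dlog}
\end{align}
The drift in~\eqref{dlog} equals $\frac12\Br^T\Bu-\frac12\Bg(0)^T\BS\Bg(0)$. Integrating and using~\eqref{fixed}, we obtain the exact identity
\begin{equation}
\label{decomp}
C_M=\overline C_M+\CM(1)+\frac12\int_0^1\Br^T\Bu\,\dd t,\qquad \CM(t)=\int_0^t\Tr(\BG\,\dd\BW).
\end{equation}
The process $\CM$ is a continuous martingale because its integrand is bounded. It is real because the other terms of~\eqref{dlog} are real. By~\eqref{rules} and~\eqref{Fbound},
\begin{equation}
\label{bracket}
\langle\CM\rangle(1)=\int_0^1\Tr\BF\,\dd t\le K.
\end{equation}

\subsection{Step 1: Control of the remainder}
The next lemma bounds every error term in the proof. Put $\varepsilon=e^K\sqrt\kappa=\BO(M^{-1/2})$.

\begin{lemma}
\label{lem_key}
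Let $\BU$ be a continuous adapted $n\times n$ matrix process with $\|\BU\|_F\le c$ on $[0,1]$, where $c$ is deterministic. Then
\begin{equation}
\label{key}
\bigg\|\int_0^t\Tr(\BU\,\dd\BG)\bigg\|_{L^2}\le c\,\varepsilon,\qquad 0\le t\le1.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{dG},
\begin{equation}
\Tr(\BU\,\dd\BG)=-\Tr(\BG\BU\BG\,\dd\BW)-\Tr\big(\BG\BU\BG\diag(\Bu)\big)\,\dd t,
\end{equation}
and $\|\BG\BU\BG\|_F\le c$ by~\eqref{norm}. Apply the It\^o isometry and~\eqref{rules} to the first term, and the Cauchy--Schwarz and Minkowski inequalities to the second. The left-hand side of~\eqref{key} is then at most $cf(t)$, where
\begin{equation}
f(t)=\sqrt\kappa+\int_0^t\big(\E\|\Bu(s)\|_2^2\big)^{1/2}\,\dd s.
\end{equation}
The function $f$ is bounded and does not depend on $\BU$. Since $u_a(t)=\int_0^t\Tr(\BS^{(a)}\dd\BG)$, the bound just obtained gives $\|u_a(t)\|_{L^2}\le\sqrt n\,\kappa f(t)$. Summing the squares over $a$ yields $(\E\|\Bu(t)\|_2^2)^{1/2}\le Kf(t)$. Hence $f(t)\le\sqrt\kappa+K\int_0^tf(s)\,\dd s$, and Gr\"onwall's inequality gives $f\le\varepsilon$.
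\end{proof}

The choices $\BU=\Be_a\Be_a^T$ and $\BU=\BS^{(a)}$ give $\|r_a(t)\|_{L^2}\le\varepsilon$ and $\|u_a(t)\|_{L^2}\le\sqrt n\,\kappa\varepsilon$. By~\eqref{decomp} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{rem}
\E\big|C_M-\overline C_M-\CM(1)\big|\le\tfrac12n^{3/2}\kappa\varepsilon^2=\BO(M^{-1/2}).
\end{equation}
Since $\E\CM(1)=0$, this proves $\E C_M=\overline C_M+\BO(M^{-1/2})$.

\subsection{Step 2: Evaluation of the asymptotic variance}
\subsubsection{The equation for $\BF$}
By the product rule and~\eqref{dG},
\begin{equation}
\dd Z_{pb}=2\Re\big(\overline{G}_{pb}\,\dd G_{pb}\big)+\big|[\BG\,\dd\BW\,\BG]_{pb}\big|^2
=2\Re\big(\overline{G}_{pb}\,\dd G_{pb}\big)+[\BZ\BS\BZ]_{pb}\,\dd t.
\end{equation}
Multiplying by $S_{ap}$ and summing over $p$, we get
\begin{equation}
\label{dF}
\dd F_{ab}=[\BF^2]_{ab}\,\dd t+2\Re\Tr\big(\Be_b\Be_b^T\BG^H\BS^{(a)}\,\dd\BG\big).
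\end{equation}
Here $\|\Be_b\Be_b^T\BG^H\BS^{(a)}\|_F\le\kappa$. By Lemma~\ref{lem_key}, the integral of the last term over $[0,t]$ has $L^2$ norm at most $2\kappa\varepsilon$. We therefore compare $\BF$ with the solution of $\BPsi'=\BPsi^2$ that starts from the deterministic matrix $\BP=\BF(0)$.

\subsubsection{The deterministic solution}
To show that this solution exists up to $t=1$, we test the non-negative matrix $\BP$ on a positive vector, a device also used in~\cite{hln08}. Multiply $\BL(0)+\BL(0)^H=2\diag(\one+\Bv)$ by $\BG(0)$ on the left and by $\BG(0)^H$ on the right. The diagonal of the result is the Ward identity
\begin{equation}
\label{ward}
\Bg(0)=\BZ(0)(\one+\Bv).
\end{equation}
Applying $\BS$ gives $\Bv=\BP(\one+\Bv)$, that is, $\one=(\BI_n-\BP)(\one+\Bv)$. For every $l\ge1$, we thus have the entrywise bound
\begin{equation}
\sum_{k=0}^{l-1}\BP^k\one=(\BI_n-\BP^l)(\one+\Bv)\le(1+K)\one.
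\end{equation}
So the non-negative series $\sum_{k\ge0}\BP^k$ converges, its row sums are at most $1+K$, and $\BP$ has spectral radius less than $1$. For $0\le t\le1$, define
\begin{equation}
\BPsi(t)=(\BI_n-t\BP)^{-1}\BP=\Big(\sum_{k\ge0}t^k\BP^k\Big)\BP.
\end{equation}
Then $\BPsi'=\BPsi^2$ and $\BPsi(0)=\BP$. Since $0\le P_{ab}\le\kappa$, we also have
\begin{equation}
\label{Psibound}
0\le\Psi_{ab}(t)\le(1+K)\kappa.
\end{equation}
The following algebraic identity relates $\BP$ to the matrix in the theorem.

\begin{lemma}
\label{lem_det}
$\det(\BI_{2M}-\BB_M)=\det(\BI_n-\BP)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app_det}.
\end{proof}

The function $\det(\BI_n-t\BP)$ equals $1$ at $t=0$ and has no zero in $[0,1]$, so it is positive there. Its logarithmic derivative is $-\Tr\BPsi(t)$. Hence $V_M$ is well defined, and
\begin{equation}
\label{Vint}
V_M=\int_0^1\Tr\BPsi\,\dd t=\sum_{k\ge1}\frac{\Tr\BP^k}{k}\le K(1+K).
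\end{equation}

\subsubsection{Comparison of $\BF$ and $\BPsi$}
Let $m(t)=\max_{a,b}\E|F_{ab}(t)-\Psi_{ab}(t)|$, and write
\begin{equation}
\BF^2-\BPsi^2=\BF(\BF-\BPsi)+(\BF-\BPsi)\BPsi.
\end{equation}
By~\eqref{Fbound} and~\eqref{Psibound}, each entry of this matrix has expected modulus at most $K(2+K)m(t)$. Integrating~\eqref{dF} therefore gives
\begin{equation}
m(t)\le2\kappa\varepsilon+K(2+K)\int_0^tm(s)\,\dd s,
\end{equation}
so $m(t)\le2\kappa\varepsilon e^{K(2+K)}$ by Gr\"onwall's inequality. With~\eqref{bracket} and~\eqref{Vint}, this yields
\begin{equation}
\label{varconv}
\E\big|\langle\CM\rangle(1)-V_M\big|\le n\int_0^1m(t)\,\dd t\le2Ke^{K(2+K)}\varepsilon=\BO(M^{-1/2}).
\end{equation}

\subsection{Step 3: The lower bound of the asymptotic variance}
By~\eqref{ward},
\begin{equation}
g_b(0)\ge[\BG(0)\BG(0)^H]_{bb}\ge\|\BL(0)\|^{-2}\ge c_0:=(1+K+a_{\max})^{-2}.
\end{equation}
Hence $P_{ab}\ge S_{ab}Z_{bb}(0)\ge c_0^2S_{ab}$. All terms of the series in~\eqref{Vint} are non-negative. Keeping the second one and using the Cauchy--Schwarz inequality, we find
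\begin{equation}
V_M\ge\frac12\Tr\BP^2\ge\frac{c_0^4}{M^2}\sum_{i,j}\sigma_{ij}^4\ge c_0^4\,\frac MN\bigg(\frac1{M^2}\sum_{i,j}\sigma_{ij}^2\bigg)^2.
\end{equation}
By \textbf{A.1} and \textbf{A.2}, $\inf_MV_M>0$.

Now fix $\omega\in\mathbb R$ and apply Lemma~\ref{lem_mart} with $V=V_M$ and $\theta=\omega/\sqrt{V_M}$, which stays bounded. By~\eqref{varconv}, the characteristic function of $\CM(1)/\sqrt{V_M}$ at $\omega$ tends to $e^{-\omega^2/2}$. Thus $\CM(1)/\sqrt{V_M}$ converges in distribution to $\mathcal N(0,1)$. By~\eqref{rem}, $\E|C_M-\E C_M-\CM(1)|\to0$, and~\eqref{clt} follows. \hfill$\square$

\section{Conclusion and Future Works}
\label{sec_con}
The CLT of~\cite{zsl} follows from the identity~\eqref{decomp} and the estimate in Lemma~\ref{lem_key}. The fixed-point system~\eqref{system} is the condition that $\BG$ has no drift at time $0$, and the variance is the integrated trace of the solution of $\BPsi'=\BPsi^2$. We have not optimized the error bounds. Their constants come from Gr\"onwall's inequality and grow quickly as $\zeta\to0$, so the regime in which the signal-to-noise ratio grows with $M$ would need finer estimates.

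\appendices

\section{Proof of Lemma~\ref{lem_det}}
\label{app_det}
Recall that $\zeta=1$. By~\eqref{G0},
\begin{equation}
\BZ(0)=\begin{bmatrix}\BZ_1&\BZ_2\\ \BZ_2^T&\BZ_3\end{bmatrix},\qquad
[\BZ_1]_{il}=|T_{il}|^2,\quad [\BZ_2]_{ik}=\frac{|[\BT\Ba_k]_i|^2}{(1+\delta_k)^2},\quad [\BZ_3]_{jk}=|\widetilde T_{jk}|^2.
\end{equation}
For $j\ne k$, the last expression in~\eqref{schur} gives $\widetilde T_{jk}=-\Ba_j^H\BT\Ba_k/((1+\delta_j)(1+\delta_k))$. The definitions~\eqref{blocks} therefore say that
\begin{equation}
\boldsymbol\Gamma=\frac{\BSig^T\BZ_1\BSig}{M^2},\qquad \boldsymbol\Pi=\frac{\BSig^T\BZ_2}{M},\qquad \boldsymbol\Xi+\widetilde{\boldsymbol\Lambda}=\BZ_3.
\end{equation}
Equivalently,
\begin{equation}
\label{factor}
\BB_M=\mathbf J_1\BZ(0)\mathbf J_2,\qquad
\mathbf J_1=\begin{bmatrix}\BSig^T/M&\zero\\ \zero&\BI_M\end{bmatrix},\qquad
\mathbf J_2=\begin{bmatrix}\zero&\BSig/M\\ \BI_M&\zero\end{bmatrix}.
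\end{equation}
Since $\mathbf J_2\mathbf J_1=\BS$, we get $\det(\BI_{2M}-\BB_M)=\det(\BI_n-\mathbf J_2\mathbf J_1\BZ(0))=\det(\BI_n-\BP)$. \hfill$\square$

\section{Useful Results}
\label{app_facts}
\textit{1. Block inversion.} Let $\BE$ and $\widetilde\BE$ be positive diagonal matrices of sizes $N$ and $M$, and let $\BU\in\mathbb C^{N\times M}$. The Schur complement formulas give
\begin{equation}
\begin{bmatrix}\BE&\BU\\-\BU^H&\widetilde\BE\end{bmatrix}^{-1}
=\begin{bmatrix}\BQ&-\BQ\BU\widetilde\BE^{-1}\\ \widetilde\BE^{-1}\BU^H\BQ&\widetilde\BQ\end{bmatrix},\qquad
\det\begin{bmatrix}\BE&\BU\\-\BU^H&\widetilde\BE\end{bmatrix}=\frac{\det\widetilde\BE}{\det\BQ},
\end{equation}
with the positive definite matrices
\begin{equation}
\label{schur}
\BQ=(\BE+\BU\widetilde\BE^{-1}\BU^H)^{-1},\qquad
\widetilde\BQ=(\widetilde\BE+\BU^H\BE^{-1}\BU)^{-1}=\widetilde\BE^{-1}-\widetilde\BE^{-1}\BU^H\BQ\BU\widetilde\BE^{-1}.
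\end{equation}

\textit{2. Gr\"onwall's inequality.} Let $f$ be bounded and measurable on $[0,1]$, and let $\alpha,\beta\ge0$. If $f(t)\le\alpha+\beta\int_0^tf(s)\,\dd s$ for all $t$, then $f(t)\le\alpha e^{\beta t}$.

\textit{3. It\^o calculus~\cite[Chapter IV]{ry}.} For a continuous semimartingale $\mathbf x$ in $\mathbb R^k$ and a $C^2$ function $\varphi$, It\^o's formula states that
\begin{equation}
\dd\varphi(\mathbf x)=\sum_i\partial_i\varphi(\mathbf x)\,\dd x_i+\frac12\sum_{i,j}\partial_i\partial_j\varphi(\mathbf x)\,\dd x_i\,\dd x_j,
\end{equation}
where a product of differentials denotes the differential of the quadratic covariation. A finite sum $\xi$ of Brownian integrals with bounded continuous adapted integrands is a continuous martingale. It satisfies the It\^o isometry $\E|\xi(t)|^2=\E\int_0^t|\dd\xi|^2$, where $|\dd\xi|^2=\dd\xi\,\dd\overline\xi$.

\end{document}
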